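\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\sc Universal domains for minimal surfaces of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Removing a set of arbitrarily small volume from any domain of $\R^3$, we obtain a domain that contains no complete properly immersed minimal surface, whatever its topology. We also give a bounded domain with this property whose boundary is $C^{1,\alpha}$. On the other hand, removing a proper family of curves from a convex domain or a smooth bounded domain never has this effect. This disproves a conjecture of Mart\'in, Meeks and Nadirashvili.

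\vspace{.2cm}\noindent{\it Mathematics Subject Classification.} Primary 53A10; Secondary 49Q05, 53C42.
\end{abstract}

\section{Introduction}

The purpose of this paper is to produce bounded domains of $\R^3$ that contain no complete properly immersed minimal surface at all. Such a domain is called {\it universal for minimal surfaces}. Starting from any bounded domain, Mart\'in, Meeks and Nadirashvili \cite{mmn} removed a proper (that is, locally finite) collection of disjoint horizontal closed curves. They proved that what remains contains no complete properly immersed minimal surface {\it with an annular end}, and they conjectured that it is universal. Our first theorem drops the hypothesis on the ends by removing thin walls instead of curves.

\begin{theorem}\label{th:walls}
Let $\D$ be a domain in $\R^3$, or any connected noncompact Riemannian manifold of dimension $n\ge3$ without boundary. Let $\varepsilon>0$ and $H_0\ge0$. There is a proper countable collection $\F$ of pairwise disjoint compact subsets of $\D$, of total volume less than $\varepsilon$, such that $\widetilde\D=\D-\F$ is connected and has the following property. No connected noncompact manifold of dimension at least two, with compact or empty boundary, has a complete proper immersion into $\widetilde\D$ with mean curvature $|H|\le H_0$. In particular, if $\D\subset\R^3$ is bounded, then $\widetilde\D$ is universal.
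\end{theorem}

The second theorem shows that curves are not enough.

\begin{theorem}\label{th:curves}
Let $\D\subset\R^3$ be a convex domain, or a bounded domain with $C^2$ boundary. Let $\F$ be any smooth properly embedded one-manifold in $\D$. Then $\D$ contains a complete properly immersed minimal surface of genus zero that is disjoint from $\F$.
\end{theorem}

Thus the conjecture of \cite{mmn} fails for the ball and for every smooth bounded domain, however the curves are chosen. For the curves of \cite{mmn}, the theorem proved there forces our surface to have uncountably many ends.

By Theorem \ref{th:curves}, a bounded universal domain cannot have $C^2$ boundary; this was known from \cite{mm2,adfl1}. It can, however, have a continuous tangent plane.

\begin{theorem}\label{th:c1}
For some $\alpha>0$ there is a bounded universal domain in $\R^3$ with boundary of class $C^{1,\alpha}$.
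\end{theorem}

We do not determine the best exponent $\alpha$.

These questions go back to Calabi, who asked whether a complete minimal surface can be bounded. Nadirashvili \cite{na1} showed that it can. Complete proper examples were later found in all convex domains and all smooth bounded domains \cite{mm1,mm2}, with arbitrary topology \cite{fmm}, and in minimally convex domains \cite{adfl2}. In the opposite direction, Nadirashvili \cite{na2} and Alarc\'on and Nadirashvili \cite{an} excluded complete proper minimal disks in polyhedra, and excluded concave points from their limit sets. Both results assume that the disk extends continuously to its boundary (as explained in \cite{an}, this assumption was omitted from the statement in \cite{na2}). Mart\'in and Meeks \cite{mame} extended the theorem of \cite{mmn} to three-manifolds and to surfaces of bounded mean curvature. They need not fix the bound in advance, but they still require an annular end, as does every earlier nonexistence theorem for bounded domains that we know.

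Several of our tools are borrowed. The conflict between completeness and finite area is used in \cite{mame}, where the area near a curve is controlled by a theorem of Harvey and Lawson \cite{hl}. Lemma \ref{le:periods} is a version of the period domination argument of \cite{af}. Cutting the boundary along arcs is used in \cite{fo,al} to produce Cantor sets of ends. Lemma \ref{le:attach} adapts the spinor solution of the Riemann--Hilbert problem in \cite{adfl1} so that annuli, and not only disks, can be attached. The barriers below are of the kind used by Hildebrandt \cite{hi} and White \cite{wh}.

At the end of Section 2 we show that a cube with slightly concave faces is universal. We also prove there that the limit set of a complete proper minimal surface contains no strictly mean concave boundary point, which answers Problem 1.12 of \cite{adfl2}.

\section{Proof of Theorem 1}

Let $f:M\to Z$ be an immersion of a $k$-manifold, with compact or empty boundary, into a Riemannian $n$-manifold with distance $d$. We write $H$ for the trace of the second fundamental form and assume that $|H|\le H_0$. Functions on $Z$ are also regarded as functions on $M$. The symbols $\nabla$, $\Delta$ and all integrals refer to the induced metric. The {\it limit set} $L(f)$ consists of the limits of $f(p_i)$ along divergent sequences $p_i\in M$. It is closed, and a compact set disjoint from it has compact preimage.

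Call a $C^2$ function $u$ on an open subset of $Z$ {\it admissible} if the trace of $\Hess u$ on every tangent $k$-plane exceeds $H_0|du|$. Then $\Delta u$ has a positive lower bound on the preimage of each compact set. By a {\it threshold} we mean a smooth nondecreasing function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\delta]$ for some $\delta>0$.

\begin{lemma}\label{le:area}
Suppose that $f$ is complete. Let $u$ be admissible on an open set $V$ disjoint from $f(\partial M)$. If $u>0$ on $f(M)\cap V$ and $u=0$ on $L(f)\cap V$, then $L(f)\cap V=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $q\in L(f)\cap V$. Write $\B_s$ for the geodesic ball of radius $s$ about $q$, and $M_s=f^{-1}(\B_s)$. Fix a small $r$ with $\overline{\B}_{3r}\subset V$. For each $\delta>0$, the preimage of $\overline\B_{3r}\cap\{u\ge\delta\}$ is compact.

{\it Step 1: a power of $u$ is integrable.} Choose $\mu,c>0$ so that $u_y=u-\mu\,d(\cdot,y)^2$ satisfies $\Delta u_y\ge c$ on $M_{3r}$ for all $y\in\B_r$. Let $\zeta\ge0$ be a cutoff supported in $\B_{3r}$ and equal to $1$ on $\B_{2r}$. For a threshold $\chi$, the field $\zeta\chi(u_y)\nabla u_y$ has compact support. The divergence theorem and $\chi'\ge0$ give
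$$c\int\zeta\,\chi(u_y)\le\int|\nabla\zeta|\,|\nabla u_y|\,\chi(u_y).$$
Where the last integrand is nonzero we have $d(\cdot,y)\ge r$, and hence $u\ge\mu r^2$. So the right side is bounded independently of $y$ and $\chi$. Letting $\chi$ increase to $1$ on $(0,\infty)$, we obtain
$$\operatorname{Vol}\{p\in M_{2r}\mid \mu\,d(f(p),y)^2<u(p)\}\le C .$$
Integrate this over $y\in\B_r$. A point $p\in M_{r/2}$ is counted for a set of $y$ whose volume is at least a constant times $u(p)^{n/2}$. Therefore $\int_{M_{r/2}}u^{n/2}<\infty$.

{\it Step 2: the volume is finite near $q$.} Let $a\ge0$ and $s'<s\le r/2$, and suppose that $u^{a+1/2}$ is integrable on $M_s$. Put $h(t)=t^a(1+\sqrt t)$. Then $h^2/h'\le Ct^{a+1/2}$ for bounded $t>0$. Let $\zeta$ now be a cutoff supported in $\B_s$ and equal to $1$ on $\B_{s'}$. With $h=h(u)$ and $\chi=\chi(u)$, we have
\begin{align*}
\operatorname{div}(\zeta^2\chi h\nabla u)&\ge\chi\left(c\,\zeta^2h+\zeta^2h'|\nabla u|^2-2\zeta h|\nabla\zeta||\nabla u|\right)\\
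&\ge\chi\left(c\,\zeta^2h-|\nabla\zeta|^2h^2/h'\right).
\end{align*}
Integrating and letting $\chi$ increase, we see that $u^a$ is integrable on $M_{s'}$. After $n$ repetitions we reach $a=0$. Thus $M_s$ has finite volume for some $s>0$.

{\it Step 3: completeness.} Take a divergent sequence with $f(p_i)\to q$. By completeness we may assume that the intrinsic balls of a small fixed radius about the $p_i$ are disjoint and lie in $M_s$. Let $v(t)$ be the volume of the intrinsic ball of radius $t$ about $p_i$. On this ball $\Delta\, d(\cdot,f(p_i))^2\ge 2k-Ct$, so $(2k-Ct)v\le2tv'$. Hence $e^{Ct}t^{-k}v(t)$ is nondecreasing, and the volumes of our balls have a positive lower bound. This contradicts Step 2.
\end{proof}

\begin{lemma}\label{le:baire}
Let $\Omega\subset Z$ be open. Suppose that $\partial\Omega$ is a countable union of closed sets $E_i$, and that near each $E_i$ there is an admissible function which vanishes on $E_i$ and is positive in $\Omega$. If $f:M\to\Omega$ is complete and proper, then $f$ is also proper as a map into $Z$.
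\end{lemma}

\begin{proof}
The set $L(f)$ is a closed subset of $\partial\Omega$. If it were nonempty, Baire's theorem would give an index $i$ and an open set $V$ with $\emptyset\ne L(f)\cap V\subset E_i$. After shrinking $V$, this contradicts Lemma \ref{le:area}.
\end{proof}

We now construct $\F$, taking $Z=\D$. Choose an exhaustion of $\D$ by smooth compact domains $\D_j\subset\Int\D_{j+1}$. For each component $\Sigma$ of each $\partial\D_j$, choose $t=t_\Sigma>0$ so small that the sets $T_\Sigma=\{d(\cdot,\Sigma)\le t\}$ are disjoint product collars, form a proper family, and have total volume less than $\varepsilon$.

Pick $p\in\Sigma$, and let $I\subset T_\Sigma$ be the normal segment of length $2t$ through $p$. Take normal coordinates $x=(x',x_n)$ at $p$ in which $I$ lies on the $x_n$-axis. The Euclidean Hessian of
$$\varphi_a=|x'|^2-\tfrac12(x_n-a)^2$$
has trace at least $2k-3\ge1$ on every $k$-plane, for $k\ge2$. So, if $t$ is small enough, $\varphi_a$ is admissible on $\B(p,t)$ for all $|a|\le t$ and all $k\ge2$. We may also assume that the coordinates distort distances on $\B(p,2t)$ by a factor less than $2$.

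Put $\eta=t/100$. Cover the compact set
$$A_\Sigma=\{x\mid d(x,\Sigma)\le t/2,\ d(x,I)\ge\eta\}$$
by finitely many closed balls with centers in $A_\Sigma$ and radii less than $\eta/2$. Take them so small that the squared distance to the center is admissible near each ball. The balls lie in $\Int T_\Sigma$ and miss $I$.

The complement of the open collars, together with the segments $I$, is connected and misses all the balls. Let $\widetilde\D$ be the component of the complement of the balls that contains this set. Define $\F$ to be the collection of the compact sets $T_\Sigma-\widetilde\D$.

Suppose that $f:M\to\widetilde\D$ is an immersion of the kind excluded by the theorem. The boundary of $\widetilde\D$ in $\D$ lies on the countably many spheres that bound our balls. By Lemma \ref{le:baire}, $f$ is proper in $\D$. Since $M$ is connected and noncompact, $f(M)$ meets $\partial\D_j$ for all large $j$. Hence it contains a point $y$ of some $\Sigma$ whose collar misses $f(\partial M)$.

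As $y\notin A_\Sigma$, we have $d(y,p)<2\eta$. Likewise, every point of $f(M)$ on the sphere $|x|=t/2$ has $|x'|\le2\eta$, and so $|x_n-y_n|\ge46\eta$. Thus $\varphi_{y_n}$ is negative at these points, while $\varphi_{y_n}(y)\ge0$. It follows that $\varphi_{y_n}$ has an interior maximum on the compact set $f^{-1}(\overline\B(p,t/2))$. This is impossible because $\Delta\varphi_{y_n}>0$. Since $\R^3$ contains no closed minimal surfaces, the last assertion of Theorem \ref{th:walls} follows as well. \qed

\medskip
We record three further consequences for minimal surfaces in $\R^3$.

First, for $0<\varepsilon<1/12$ the domain
$$\Omega_\varepsilon=\{x\in\R^3\mid |x|^2<12,\ \ |x_i|<1+\varepsilon|x|^2 \text{ for } i=1,2,3\}$$
is universal. Indeed, on the sphere $|x|^2=12$ we have $\max|x_i|\ge2>1+\varepsilon|x|^2$. So $\partial\Omega_\varepsilon$ lies in the zero sets of the six admissible functions $1+\varepsilon|x|^2\pm x_i$, and Lemma \ref{le:baire} applies. As $\varepsilon\to0$ these domains converge to a cube, which is not universal \cite{mm1}.

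Second, suppose that $\partial\Omega$ is $C^2$ near $q$, and that its principal curvatures at $q$ for the inner normal satisfy $\kappa_1+\kappa_2<0$. Let $\delta$ be the signed distance to $\partial\Omega$, positive inside. The Hessian of $\delta+K\delta^2$ at $q$ has eigenvalues $-\kappa_1,-\kappa_2,2K$, so this function is admissible near $q$ for large $K$. By Lemma \ref{le:area}, {\it $q$ is not a limit point of any complete minimal surface properly immersed in $\Omega$.} Problem 1.12 of \cite{adfl2} asks this for disks that extend continuously to the boundary.

Third, the squared distance to a smooth curve is admissible near the curve. So a complete minimal surface that is proper in the complement of a smooth proper family of curves in $\D$ is proper in $\D$. Hence the conjecture of \cite{mmn} does hold when $\D$ is already universal.

\section{Proof of Theorem 2}

We push the boundary of a compact surface toward $\partial\D$ by attaching to it compact minimal surfaces that miss $\F$.

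Let $Q(u,v)=(u^2-v^2,\ i(u^2+v^2),\ 2uv)$, and let $Q(\sigma,\tau)$ denote the associated symmetric bilinear map on $\C^2$. The map $Q$ is a double covering of the punctured null cone by $\C^2-\{0\}$. A {\it patch} $(M,X)$ consists of a compact connected domain $M\subset\widehat\C$ with smooth nonempty boundary, and a conformal minimal immersion $X$ defined near $M$, such that
$$dX=\re\,(Q(\sigma)\,dz)$$
for a single-valued, nowhere zero, holomorphic map $\sigma$ into $\C^2$. Here $z$ is a M\"obius coordinate that is finite on $M$. The definition is invariant under M\"obius maps and under conformal maps of a disk containing $M$, because their derivatives have square roots. Rotations of $\R^3$ act on $\sigma$ through $SU(2)$. Every compact minimal disk is a patch.

A patch is {\it trivial in} an open set $G\subset\R^3$ if $X$ maps each boundary curve to a null-homotopic loop in $G$.

\begin{lemma}\label{le:periods}
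Let $K\subset\C$ be connected and consist of a smooth compact domain and a finite graph of smooth arcs attached to its boundary. Let $\sigma:K\to\C^2-\{0\}$ be continuous and holomorphic in $\Int K$, and suppose that $Q(\sigma)dz$ has no real periods. Let $\Pi(\tau)\in\R^{3m}$ list the real periods of $Q(\sigma+\tau)dz$ on a basis of $H_1(K)$.
\begin{enumerate}
\item There is a finite-dimensional real space $E$ of rational maps with poles off $K$ such that the following holds. If continuous maps $\Pi_k:E\to\R^{3m}$ converge to $\Pi$ uniformly near $0$, then $\Pi_k(\tau_k)=0$ for large $k$ and some $\tau_k\to0$.
\item The map $\sigma$ is a uniform limit on $K$ of rational maps $\widetilde\sigma$ for which $Q(\widetilde\sigma)dz$ has no real periods on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Retract $K$ onto a finite graph $\Gamma$. Choose the basis cycles $c_1,\dots,c_m$ in $\Gamma$ so that each contains an arc that lies on no other. By the theorems of Mergelyan and Runge, rational functions with poles off $K$ are dense in $C(\Gamma)$. If $d\Pi_0$ were not onto, there would be $a_j\in\R^3$, not all zero, with
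$$\sum_j\re\int_{c_j}\langle a_j,Q(\sigma,\tau)\rangle\,dz=0$$
for all continuous $\tau$. Then $\langle a_j,Q(\sigma,\cdot)\rangle=0$ on the arc that belongs only to $c_j$. But the bilinear form $\langle a_j,Q(\cdot,\cdot)\rangle$ has determinant $-|a_j|^2$ and $\sigma\neq0$, a contradiction.

So we can choose $E$ on which $d\Pi_0$ is an isomorphism, and item 1 follows by degree theory. For item 2, approximate $\sigma$ by rational maps $\sigma_k$ using Mergelyan's theorem, and apply item 1 to the periods of $Q(\sigma_k+\tau)dz$.
\end{proof}

\begin{lemma}\label{le:cut}
Let $(M,X)$ be a patch, let $\overline X:\widehat\C\to\R^3$ be a continuous extension of $X|_M$, and let $\delta>0$. There is a patch $(M',X')$ with $M\subset\Int M'$ and $|X'-\overline X|<\delta$ on $M'$, such that the image of each boundary curve has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Attach to $M$ a finite graph that avoids $\infty$, obtaining a connected set $K$. Take the graph so fine that $\overline X$ oscillates by less than $\delta/10$ on the closure of each component of $\widehat\C-K$. Give $\sigma$ arbitrary nonzero values at the vertices outside $M$.

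For each edge $z(t)$, join the $\overline X$-images of its endpoints by a regular path that stays within $\delta/5$ of $\overline X(z(t))$ and has velocity $\re(Q(\sigma)z')$ at both ends. For $c\ne0$, the map $\sigma\mapsto\re(cQ(\sigma))$ is a Hopf fibration of $\C^2-\{0\}$ over $\R^3-\{0\}$, with connected fibers. We can therefore extend $\sigma$ over the edge so that $\re(Q(\sigma)z')$ is the velocity of the path.

Now $Q(\sigma)dz$ has no real periods on $K$. Apply item 2 of Lemma \ref{le:periods}, integrate, and let $M'$ be a thin regular neighborhood of $K$.
\end{proof}

\begin{lemma}\label{le:attach}
Let $(M,X)$ and $(N,Y)$ be patches, with $Y(w_0)=0$ for some $w_0\in\Int N$. Let $A\subset M$ be a collar of one boundary curve $C$, and let $\delta>0$. There are a patch $(M',X')$ with $M-A\subset M'\subset M$ and a continuous map $\pi:M'\cap A\to N$ such that
$$|X'-X|<\delta\ \text{ on } M-A,\qquad |X'-X-Y\circ\pi|<\delta\ \text{ on } M'\cap A.$$
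The boundary of $M'$ consists of $\partial M-C$ and of curves in $A$ that $\pi$ maps into $\partial N$.
\end{lemma}

\begin{proof}
We may assume that $w_0=0$ and that $N$ lies in the open unit disk. By Lemma \ref{le:periods} we may assume that $dY=\re(Q(s)dw)$ with $s$ rational. Move $C$ slightly inward and apply a Riemann map, so that $C=\{|z|=1\}$ and $M\subset\{|z|\le1\}$. Fix $r<1$ with $M-A\subset\{|z|<r\}$ and $\{r\le|z|\le1\}\subset A$. After a small rotation of $Y$, the vector $s(0)$ is not a complex multiple of $\sigma(z)$ for any $z\in C$.

Choose a polynomial $P$ with $P(0)=1$ such that $Ps$ is a polynomial map. For large odd $k$ put
$$M_k=\{z\in M\mid z^k\in N\},\qquad S_k=P(z^k)(\sigma+\tau)+\sqrt k\,z^{(k-1)/2}s(z^k),$$
where $\tau$ lies in the space $E$ given by Lemma \ref{le:periods} for $(M,\sigma)$. The domain $M_k$ is connected and contains $M\cap\{|z|\le r\}$. We have
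$$Q(S_k)=\Phi_k+kz^{k-1}Q(s(z^k)),$$
$$\Phi_k=P(z^k)^2Q(\sigma+\tau)+2\sqrt k\,z^{(k-1)/2}Q\bigl(\sigma+\tau,(Ps)(z^k)\bigr).$$
The term $kz^{k-1}Q(s(z^k))$ integrates to $Y(z^k)$. Because of the factor $P$, the map $\Phi_k$ is holomorphic on all of $M$, so it has no periods around the new holes of $M_k$. Moreover, for bounded $\tau$,
$$|\Phi_k-Q(\sigma+\tau)|\le C_1\sqrt k\,|z|^{(k-1)/2}\quad\text{on }M.$$
The right side tends to zero uniformly on $\{|z|\le r\}$. By Lemma \ref{le:periods}, we can therefore choose $\tau=\tau_k\to0$ so that $\Phi_kdz$ has no real periods on $M$. The integral of the same bound along a radius is $O(k^{-1/2})$. Hence $\re(Q(S_k)dz)$ has a primitive $X_k$ with
$$X_k(z)=X(z)+Y(z^k)+o(1)\quad\text{uniformly on } M_k.$$

It remains to show that $S_k$ has no zeros on $M_k$ for large $k$. Suppose $S_k(z_k)=0$ along a subsequence. Since $|s|$ has a positive lower bound on $N$, the numbers $\sqrt k\,|z_k|^{(k-1)/2}$ are bounded. So $z_k^k\to0$ and $P(z_k^k)\to1$. Since $|\sigma|$ has a positive lower bound, the same numbers stay away from zero, and so $|z_k|\to1$. In the limit, $s(0)$ is a multiple of $\sigma(z)$ for some $z\in C$, which we excluded. Thus $(M_k,X_k)$ and $\pi(z)=z^k$ have the required properties.
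\end{proof}

Let $T\subset U$ be open subsets of $\R^3$. Put $G_0=T$. Let $G_{n+1}$ consist of $G_n$ and all points $Y(w)$, where $w\in\Int N$ and $(N,Y)$ is a patch with image in $U$ that is trivial in $G_n$. Small translations preserve these conditions, so each $G_n$ is open. Write $G(T,U)=\bigcup_nG_n$. By compactness, a patch that is trivial in $G(T,U)$ is trivial in some $G_n$.

\begin{lemma}\label{le:push}
Let $(M,X)$ be trivial in $G(T,U)$, and let $R\subset\Int M$ be a compact set with $X(M-\Int R)\subset U$. There is a patch $(M',X')$, trivial in $T$, such that $R\subset\Int M'$, $X'(M'-\Int R)\subset U$, and $X'$ is as close as we wish to $X$ on a fixed neighborhood of $R$.
\end{lemma}

\begin{proof}
By induction, it suffices to pass from a patch trivial in $G_{n+1}$ to one trivial in $G_n$. The null-homotopies extend $X$ to a map $\overline X$ on $\widehat\C$ that sends the closure of $\widehat\C-M$ onto a compact set $Z\subset G_{n+1}$. For each $x\in Z$ there is $\delta_x>0$ such that one of the following holds:
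\begin{enumerate}
\item[(a)] $\B(x,\delta_x)\subset G_n$;
\item[(b)] some patch $(N_x,Y_x)$ passes through $x$ at an interior point, and its translates by vectors shorter than $2\delta_x$ lie in $U$ and are trivial in $G_n$.
\end{enumerate}
By Lemma \ref{le:cut} and the compactness of $Z$, we may assume that each boundary curve is mapped into one of the balls $\B(x,\delta_x)$. In case (a) the curve is already null-homotopic in $G_n$.

In case (b), apply Lemma \ref{le:attach} with $Y=Y_x-x$ and with a collar $A$ that is far from $R$ and is mapped into $\B(x,\delta_x)$. For small $\delta$ we get $|X'-Y_x\circ\pi|<2\delta_x$ on $M'\cap A$. So this part of the surface lies in $U$. Each new boundary loop is linearly homotopic in $G_n$ to a multiple of a boundary loop of $Y_x$, and hence is null-homotopic in $G_n$. We treat the finitely many curves in turn, with errors small enough to preserve the conditions on the others.
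\end{proof}

Our next task is to show that $G(T,U)=U$ in the cases we need. Passing a curve of $\F$ requires the following annulus.

\begin{lemma}\label{le:annulus}
Let $b>0$, let $W=\{x_3\le-b|x_1|\}$, and let $\ell$ be the $x_2$-axis. Through each point of $W-\ell$ there passes a patch that is disjoint from $\ell$ and is such that the convex hull of each of its boundary curves misses $W$.
\end{lemma}

\begin{proof}
For small $a>0$, set
$$w=\frac{1+a}2+\frac{1-a}4\Bigl(\zeta+\frac1\zeta\Bigr),\qquad g=\lambda\,\frac{\zeta+1}{\zeta-1}\Bigl(\frac{w+a}{w+1}\Bigr)^{1/2},$$
where $\re w>-a$ and $\lambda>0$. Then $g^2=\lambda^2(w^2-a^2)/(w^2-1)$. Let $N$ be the annulus in the $\zeta$-plane that doubly covers the half-disk $\{\re w\ge0,\ |w|\le\rho\}$, with $\rho$ large. Consider
$$dY=\re\left(\tfrac12(g-1/g),\ \tfrac i2(g+1/g),\ -1\right)dw .$$
Since $w'=dw/d\zeta=(1-a)(\zeta^2-1)/(4\zeta^2)$, we can write $gw'/2=u^2$ and $w'/(2g)=v^2$, where $u,v$ are holomorphic near $N$, have no common zero, and satisfy $2uv=-w'$. Thus $dY=\re(Q(u,v)d\zeta)$.

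On $|\zeta|=1$, the function $w$ runs over $[a,1]$ and $g=\pm i\lambda m$, where $m=\sqrt{(w^2-a^2)/(1-w^2)}$. So $dY_1=0$ along this circle, and the only period condition is
$$\lambda^2\int_a^1m\,dw=\int_a^1\frac{dw}m .$$
We use it to define $\lambda$. As $a\to0$, the first integral tends to $1$, while the second tends to infinity and is at most $\log(2/a)$. Hence for small $a$ we have
$$\lambda a<1,\qquad K=\tfrac12(\lambda-1/\lambda)>1/b .$$
Normalize $Y$ so that $Y_3=-\re w$ and $Y_1=0$ on $|\zeta|=1$. The involution $\zeta\mapsto1/\zeta$ changes the sign of $g$, and so of $Y_1$.

Consider the sheet $|\zeta|>1$. There $g$ is positive on the imaginary $w$-axis, and $0<g\le\lambda a<1$ on $[0,a)$. So along the imaginary axis $Y_1$ equals the constant
$$c=\tfrac12\int_0^a(1/g-g)\,dw>0 .$$
As $w\to\infty$ we have $g=\lambda+O(w^{-2})$, and therefore $Y_1=K\re w+c+O(1/|w|)$. It follows that
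$$Y_3+bY_1=(bK-1)\re w+bc+O(1/|w|).$$
For large $\rho$, one boundary curve thus lies in the half-space $\{x_3+bx_1>0\}$. By symmetry, the other lies in $\{x_3-bx_1>0\}$. Both half-spaces miss $W$. Also, $Y_3=0$ only where $Y_1=\pm c$, so $Y(N)$ misses $\ell$.

The connected set $Y(N)\subset\{x_3\le0\}-\ell$ contains points of both horizontal half-planes bounded by $\ell$. So it meets every open half-plane in $W$ bounded by $\ell$. Dilations about the origin and translations along $\ell$ act transitively on each of these half-planes, and they preserve $W$. Rounding the corners of $N$ completes the proof.
\end{proof}

\begin{lemma}\label{le:escape}
Let $O\subset\D$ be open, and let $\psi\in C^2(O)$ have positive definite Hessian. Put $U=\{\psi>0\}-\F$. If $T\subset U$ is open and $U-T$ has compact closure in $O$, then $G(T,U)=U$.
\end{lemma}

\begin{proof}
Write $G=G(T,U)$ and suppose that $B=U-G$ is nonempty. It is closed in $U$ and has compact closure in $O$. We first establish a maximum principle.
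\begin{quote}
$(*)$ Let $\varphi$ be $C^2$ near $y\in B$. If $\nabla\varphi(y)\ne0$ and $\Hess\varphi(y)$ has positive trace on $\nabla\varphi(y)^\perp$, then $\varphi|_B$ has no local maximum at $y$.
\end{quote}
Planes and pieces of Enneper's surface realize every trace-free second fundamental form. So there is a small minimal disk through $y$, tangent to the level set of $\varphi$, on which $\varphi$ has a strict minimum at $y$. A short translation along $\nabla\varphi(y)$ keeps its boundary in $\{\varphi>\varphi(y)\}$ and carries the whole disk into that set. If $y$ were a local maximum of $\varphi|_B$, this set would lie in $G$ near $y$. The disk would then be trivial in $G$, giving $y\in G$. This proves $(*)$.

Let $q$ maximize $\psi$ on $\overline B$. Then $\psi(q)>0$, so $\overline B\subset B\cup\F$ near $q$. By the strict convexity of $\psi$, we can choose coordinates with $q=0$, and constants $c,r>0$, so that
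$$x_3\le-c|x|^2\quad\text{on } B_r=\overline B\cap\overline\B(0,r).$$
Applying $(*)$ to $x_3+c|x|^2$ shows that $q\notin B$. Hence $q\in\F$. We take $r$ so small that $\gamma=\F\cap\overline\B(0,r)$ is a single short arc. Let $e$ be its unit tangent at $0$. Let $S$ be the nonempty compact set of limits of $x/|x|$ as $x\to0$ in $B$.

{\it The set $S$ is not contained in $\{\pm e\}$.} Otherwise, for small $r'$ we have $d(x,\gamma)\le r'/10$ at all $x\in B$ with $|x|=r'$. Take $y\in B$ with $|y|<r'/2$, and put $\varphi=d(\cdot,\gamma)^2-\frac14|x-y|^2$. This function is positive at $y$. It is nonpositive on $\gamma$ and on $\overline B\cap\{|x|=r'\}$. So it has a positive local maximum at a point of $B$. Its gradient is nonzero wherever $\varphi>0$, and its Hessian has trace at least $1-o(1)$ on every plane as $r'\to0$. This contradicts $(*)$.

Next, a nonzero linear function $h$ attains its maximum over $B_r$ on $\gamma$ or on $\{|x|=r\}$. To see this, apply $(*)$ to $h+\mu|x|^2$ and let $\mu\to0$. For $|v|\le cr$ the function $x_3+\langle v,x\rangle$ is nonpositive on $B_r\cap\{|x|=r\}$. Consequently, for small $v$,
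\begin{equation}\label{eq:tilt}
x_3+\langle v,x\rangle\le0\ \text{ on }\gamma\cap B_r\quad\Longrightarrow\quad x_3+\langle v,x\rangle\le0\ \text{ on } B_r .
\end{equation}

{\it Case 1: $e$ is not horizontal.} Choose $e$ to point downward. On $\gamma\cap B_r$ we have $x_3\le-c'|x|$ for some $c'>0$. So \eqref{eq:tilt} applies to all small $v$, and $x_3\le-b|x|$ on $B_r$ for some $b>0$. Thus $S\cup\{e\}$ is a compact subset of the open lower hemisphere with at least two points.

The smallest spherical cap containing this set has a center $a$ and a radius $\beta\in(0,\pi/2)$. Its boundary circle contains at least two points of the set, and hence a point $y\in S$ with $y\ne\pm e$. Choose $y_j\in B$ with $t_j=|y_j|\to0$ and $y_j/t_j\to y$. The function $|x|\cos\beta-\langle a,x\rangle$ vanishes at $y$, has nonzero gradient there, and its Hessian has trace $\cos\beta>0$ on the tangent plane of its level set. So for small $\mu>0$,
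$$\varphi=|x|\cos\beta-\langle a,x\rangle-\mu|x-y|^2$$
satisfies the hypotheses of $(*)$ on a small closed ball $\overline\B(y,s)$ that misses the line $\R e$. For large $j$ this ball misses $t_j^{-1}\F$, so $t_j^{-1}B$ is closed in it. Now $\varphi(y_j/t_j)\to0$, whereas $\varphi\le-\mu s^2+o(1)$ on $t_j^{-1}B\cap\partial\B(y,s)$. Hence $\varphi$ has a local maximum on $t_j^{-1}B$. After rescaling, this contradicts $(*)$.

{\it Case 2: $e$ is horizontal.} We may assume that $e$ spans the $x_2$-axis $\ell$. Then $|x_1|\le C|x|^2$ on $\gamma$. So \eqref{eq:tilt} applies to $v=(\pm b,0,0)$ for small $b>0$. It shows that $B_r$ lies in the wedge $W$ of Lemma \ref{le:annulus}.

Choose $y\in S-\{\pm e\}\subset W-\ell$, and choose $y_j$ and $t_j$ as in Case 1. Let $Y$ be the patch through $y$ given by Lemma \ref{le:annulus}. The patch $y_j+t_j(Y-y)$ passes through $y_j$. Since $t_j^{-1}\gamma$ converges to $\ell$ on compact sets, for large $j$ this patch lies in $U$, and the convex hulls of its boundary curves miss $W\cup\gamma$. These hulls therefore lie in $G$. The patch is trivial in $G$, so $y_j\in G$, a contradiction.
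\end{proof}

We can now finish the proof. We need nonempty open sets $U_j=\{\psi_j>0\}-\F$ as in Lemma \ref{le:escape}, with a common $O$, such that $U_j-U_{j+1}$ has compact closure in $O$ and each compact subset of $\D$ meets only finitely many $U_j$.

If $\D$ is convex, take $O=\D$ and $\psi_j=\psi-j$, where $\psi$ is a smooth exhaustion function with positive definite Hessian.

If $\D$ is bounded and $C^2$, consider a boundary point farthest from some fixed point. In suitable coordinates it is the origin, and near it $\D=\{\delta>0\}$, where $\delta=-x_3-h(x_1,x_2)$, $h(0)=0$, $dh(0)=0$ and $\Hess h>0$. For small $a>0$, let $O$ be the cap of $\D$ near the origin on which $x_3>-a$. Choose $0<a_1<a_2<\dots<a$ and put
$$\psi_j=e^{x_3}-e^{-a_j}-j\delta .$$
On $U_j$ we have $x_3>-a_j$ and $\delta<1/j$. On $U_j-U_{j+1}$ we also have $(j+1)\delta\ge e^{-a_j}-e^{-a_{j+1}}$. So the required properties hold.

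For completeness we use the following result \cite[Lemma 4.1]{adfl1}. {\it Let $X:M\to\R^3$ be a nonflat conformal minimal immersion of a compact bordered Riemann surface, of class $C^1(M)$. Given $p_0\in\Int M$ and $\Lambda>0$, the map $X$ can be approximated uniformly on $M$ by immersions of the same kind for which the intrinsic distance from $p_0$ to $\partial M$ exceeds $\Lambda$.} The derivatives then converge on compact subsets of $\Int M$. So if $X$ is a patch, a close approximation also has a single-valued $\sigma$, and is a patch once $M$ is slightly shrunk.

We construct nonflat patches $(M_j,X_j)$ with images in $\D-\F$, and compact connected domains $R_j\subset\Int M_j$ with $p_0\in\Int R_j$ and $R_j\subset\Int R_{j+1}$, such that:
\begin{enumerate}
\item $(M_j,X_j)$ is trivial in $U_j$, and $X_j(M_j-\Int R_j)\subset U_j$;
\item the $X_j$-distance from $p_0$ to $\partial R_j$ exceeds $j$;
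\item $X_{j+1}(M_{j+1}-\Int R_j)\subset U_j$, and $X_{j+1}$ is as close as we wish to $X_j$ near $R_j$.
\end{enumerate}
Start with a small nonflat disk in $U_1$, apply the quoted lemma, and take $R_1$ large. Given the $j$-th patch, Lemmas \ref{le:escape} and \ref{le:push}, with $U=U_j$ and $T=U_j\cap U_{j+1}$, give a patch that is trivial in $U_{j+1}$ and satisfies item 3. The quoted lemma and a large choice of $R_{j+1}$ then give items 1 and 2. All the other conditions survive this last step because they are open under uniform approximation.

If the approximations are close enough, the $X_j$ converge on the planar domain $M=\bigcup_jR_j$ to a conformal minimal immersion $X:M\to\D-\F$. We can also ensure that $X(R_{j+1}-\Int R_j)\subset U_j$ and that the $X$-distance from $p_0$ to $\partial R_j$ exceeds $j-1$ for all $j$. The first property makes $X$ proper in $\D$, and the second makes it complete. This proves Theorem \ref{th:curves}. \qed

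\section{Proof of Theorem 3}

We round the edges of a domain with concave faces in such a way that all the convexity sits on a Cantor set of circles.

Fix a small $\lambda>0$. The contraction principle gives a continuous odd function $G:[-1,1]\to[-1,1]$ with $G(\pm1)=\mp1$ and
$$G(x)=\frac{x}{2-4\lambda}\quad(|x|\le1-2\lambda),\qquad G(\pm(1-\lambda)+\lambda x)=\mp\tfrac14+\tfrac34G(x)\quad(|x|\le1).$$
It is H\"older continuous with exponent $\alpha=\log(4/3)/\log(1/\lambda)$. Let $\Gamma$ be the graph of $g(x)=\int_{-1}^xG$ in the $(x,z)$-plane. Then $g(\pm1)=0$ and $g(0)=\lambda-\frac14$. The affine maps
$$A_\pm(x,z)=\bigl(\pm(1-\lambda)+\lambda x,\ \tfrac\lambda4(1\mp x)+\tfrac{3\lambda}4z\bigr)$$
send $\Gamma$ into itself. Their attractor is a Cantor set $S\subset\Gamma$ that contains the endpoints of $\Gamma$. Away from $S$, the function $g$ is smooth and $g''\ge\frac12$.

Put $\nu=(x^2/4+256z^2)^{1/2}$, $E=\{\nu<2\}$ and $w=\nu^{3/2}-1$. For small $\lambda$ we have:
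\begin{enumerate}
\item $A_\pm(\overline E)\subset\{\nu<1\}\cap\{\pm x>0\}$;
\item the segment $\overline E\cap\{x=0\}$ lies strictly above $\Gamma$;
\item for some $\kappa\in[\lambda^2,1)$, we have $\kappa\,w\circ A_\pm^{-1}\le1$ on $\overline E$.
\end{enumerate}
For item 3, note that $w\circ A_\pm^{-1}\le C\lambda^{-3/2}$ on $\overline E$, with $C$ independent of $\lambda$.

Take a planar square whose sides are bent slightly inward into circular arcs. At each corner choose two nearby points, one on each side and equidistant from the corner. Replace the corner by the image of $\Gamma$ under the affine map that sends $(\pm1,0)$ to these points and $(0,1)$ to the intersection of their tangent lines. We obtain a planar domain $P$ with $C^{1,\alpha}$ boundary. If the points are close enough to the corners, the four copies of $\overline E$ are disjoint. Moreover, in the affine coordinates of each corner, $P\cap E$ is the part of $E$ below a graph that extends $\Gamma$.

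Let $\Omega$ be the solid torus obtained by revolving $P$ about a distant axis in its plane. Let $\widehat S$ be the set swept out by the four copies of $S$. Away from these copies, $\partial P$ is concave with curvature bounded away from zero. So if the axis is far enough, $\partial\Omega-\widehat S$ is smooth and strictly mean concave.

Suppose that $f:M\to\Omega$ is a complete proper minimal immersion. By the second consequence at the end of Section 2, $L(f)\subset\widehat S$. We will show that $f$ has finite area near $\widehat S$.

Work at one corner. For $\xi\in(\overline P\cap E)-S$ put $\xi_0=\xi$. As long as $\xi_n\in E$, put $\xi_{n+1}=A_\pm^{-1}(\xi_n)$, using the sign of the first coordinate of $\xi_n$. This coordinate is nonzero whenever $\xi_n\in\overline E$. Indeed, by items 1 and 2, every composition of the maps $A_\pm$ sends $\overline E\cap\{x=0\}$ to a segment in $\overline E$ above $\Gamma$. Since $\xi\notin S$, there is a first $m\ge1$ with $\xi_m\notin E$. Define
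$$u(\xi)=\max\{\kappa^{m-1}w(\xi_{m-1}),\ \kappa^mw(\xi_m)\}.$$
Then $\kappa^m<u\le2\kappa^{m-1}$, and so $u\to0$ exactly when $\xi$ approaches $S$.

The integer $m$ is locally constant except at points with $\xi_m\in\partial E$. Near such a point $w(\xi_m)>1$, while $w(\xi_{m-1})<0$ by item 1, and $\kappa w(\xi_{m+1})\le1$ by item 3 wherever $\xi_{m+1}$ is defined. So $u=\kappa^mw(\xi_m)$ there. Hence $u$ is locally the maximum of at most two smooth functions $\kappa^nw(\xi_n)$, with $1<\nu(\xi_n)\le C/\lambda$.

The map $\xi\mapsto\xi_n$ is locally the inverse of an affine map with linear part
$$\lambda^n\begin{pmatrix}1&0\\ s&(3/4)^n\end{pmatrix},\qquad|s|\le1 .$$
Since $\Hess w$ is positive definite away from the origin, the functions $\kappa^nw(\xi_n)$ satisfy
$$\Hess\ \ge\ c_1\Bigl(\frac\kappa{\lambda^2}\Bigr)^n\mathrm{Id},\qquad|\text{gradient}|\le C_1\Bigl(\frac{4\kappa}{3\lambda}\Bigr)^n,$$
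with $c_1,C_1>0$ independent of $n$. Revolving such a function adds one Hessian eigenvalue, whose size is at most the gradient divided by the distance to the axis. Now $\kappa\ge\lambda^2$, and the ratio of the first bound to the second tends to infinity with $n$. So for large $n$ the revolved functions have Hessian trace at least $c_1/2$ on every plane.

Consequently there are $u_0,c>0$ such that the locally Lipschitz function $u$ satisfies $\Delta u\ge c$ weakly on the part of $M$ where $0<u<u_0$. Since $L(f)\subset\widehat S$, for small $u_0$ the sets $\{\delta\le u\le u_0\}\subset M$ are compact for all $\delta>0$. Let $\zeta\ge0$ be a smooth function equal to $1$ on $[0,u_0/2]$ and supported in $[0,u_0)$. For every threshold $\chi$,
$$c\int\chi(u)\zeta(u)\le-\int(\chi\zeta)'(u)\,|\nabla u|^2\le\int|\zeta'(u)|\,|\nabla u|^2<\infty .$$
The last integral does not depend on $\chi$. Hence the preimage of a neighborhood of $\widehat S$ has finite area. Step 3 of the proof of Lemma \ref{le:area} now shows that $L(f)$ is empty. Then $M$ is a closed minimal surface in $\R^3$, which is impossible. This proves Theorem \ref{th:c1}. \qed

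\end{document}
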